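\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}[1][]{\smallskip\noindent{\bf Proof#1.} }{\hspace*{\fill}$\square$\medskip\par}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\pr}[1]{{\mathbb P}\left(#1\right)}

\begin{document}

\title{An elementary approach to small deviations\\ for a family of smooth Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the small deviation theorem of Aurzada, Gao, K\"uhn, Li, and Shao for the Gaussian processes with covariance proportional to $(ts)^\alpha/(t+s)^{2\beta+1}$. It covers the whole range of parameters and gives the exact logarithmic constant for the supremum norm. The result for the $L_2$ norm follows in a few lines.

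The proof uses neither eigenvalue asymptotics nor metric entropy. For $\beta=0$, the addition formula for $\cosh$ expands the process into a series with independent coefficients, from which both bounds are read off. Anderson's inequality then gives all other values of $\beta$.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
Given a stochastic process $X$ and a norm on its paths, the small deviation problem asks how fast
$$
-\log\pr{\|X\|\le\eps}
$$
grows as $\eps\to0$; see the survey \cite{LS} for the Gaussian theory. We consider the centered Gaussian processes $X_{\alpha,\beta}$, with continuous paths on $(0,\infty)$, given by
\begin{equation}\label{def:K}
\E X_{\alpha,\beta}(t)X_{\alpha,\beta}(s)=\frac{2^{2\beta+1}(ts)^\alpha}{(t+s)^{2\beta+1}},\qquad t,s>0,
\end{equation}
where $\beta>-1/2$. Up to a constant factor, this is the process $t^\alpha\int_0^\infty x^\beta e^{-xt}\dd B(x)$, with $B$ a Brownian motion. It is self-similar with index
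$$
H:=\alpha-\beta-1/2.
$$
Small deviations of such processes occur in the study of Laplace transforms of measures \cite{GLW}, random polynomials \cite{LeS}, and random Dirichlet series \cite{zhang}.

Gao, Li, and Wellner \cite{GLW} found the order $|\log\eps|^3$ in the sup-norm for a close relative of $X_{1,0}$, by a determinant bound and a covering argument. Aurzada, Gao, K\"uhn, Li, and Shao \cite{AGKLS} treated the whole family. They start from Laptev's eigenvalue asymptotics \cite{laptev}, turn these into entropy estimates in $L_2[0,1]$, interpolate with a H\"older estimate to reach $C[0,1]$, and return to probabilities by the entropy method of Kuelbs and Li \cite{kl}. They also ask for a probabilistic proof of the lower bound for the probability. Recently, Letwin and Sawhney \cite{LeS} obtained the exact sup-norm constant, with an error term, for $\alpha=1$, $\beta=0$, and suggested that their strategy should extend to the family. They too rely on spectral asymptotics in $L_2$, which they transfer by Fourier analysis and the Gaussian correlation inequality.

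Here we work in the sup-norm from the start. For $\beta=0$ the proof needs only calculus and basic properties of Gaussian random variables, and the lower bound comes from an explicit event for independent normal variables. For $\beta\ne0$ we use in addition Anderson's inequality, the beta integral, and Stirling's formula.

The results are stated in Section~\ref{sec:main} and put into stationary form in Section~\ref{sec:stat}. Sections~\ref{sec:method} and~\ref{sec:lemma} present the two ingredients, an identity and a lemma. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:further}, on which nothing else depends, draws two consequences.

We write $f\sim g$ for $\lim f/g=1$, and $f\lesssim g$ or $g\gtrsim f$ for $\limsup f/g\le1$. Throughout, $0<\eps<1$, $L:=|\log\eps|$, and $y_+:=\max(y,0)$.

\subsection{Main results}\label{sec:main}
We begin with the integral norms.

\begin{thm}\label{thm:lp}
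Let $\beta>-1/2$, $1\le p<\infty$, and $H+1/p>0$. Then
$$
-\log\pr{\int_0^1|X_{\alpha,\beta}(t)|^p\dd t\le\eps^p}\sim\frac{|\log\eps|^3}{3\pi^2(H+1/p)}.
$$
\end{thm}

For $p=2$ we have $H+1/p=\alpha-\beta$, and this is Theorem~1 of \cite{AGKLS}, obtained also by Karol' and Nazarov \cite[Proposition~4.3]{kn}. Both derive it from \cite{laptev}. For us it is a by-product of the proof of the main theorem, which concerns the sup-norm.

\begin{thm}\label{thm:sup}
Let $\alpha>\beta+1/2>0$ and $X_{\alpha,\beta}(0):=0$. Then
$$
-\log\pr{\sup_{t\in[0,1]}|X_{\alpha,\beta}(t)|\le\eps}\sim\frac{|\log\eps|^3}{3\pi^2(\alpha-\beta-1/2)}.
$$
\end{thm}

Theorem~2 of \cite{AGKLS} states that the left-hand side lies asymptotically between $\tilde\kappa_{\alpha,\beta}L^3$ and $L^3/(3\pi^2H)$, for some $\tilde\kappa_{\alpha,\beta}>0$ that tends to infinity as $H\to0$. Theorem~\ref{thm:sup} contains this statement, with $\tilde\kappa_{\alpha,\beta}=1/(3\pi^2H)$. We note that the entropy estimates in \cite[Theorem~4]{AGKLS} correspond to $1/(3\pi^2H)$ as the lower constant rather than the upper one. Both inequalities are proved below.

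\subsection{Stationary version of the process}\label{sec:stat}
By (\ref{def:K}), the process $Y_\beta(s):=e^{Hs}X_{\alpha,\beta}(e^{-s})$, $s\in\R$, is stationary, with
$$
\E Y_\beta(s)Y_\beta(r)=k(s-r)^{2\beta+1},\qquad k(s):=\frac1{\cosh(s/2)}.
$$
For $h>0$, let $\|f\|_{h,p}$ be the norm of $e^{-hs}f(s)$ in $L_p[0,\infty)$, and abbreviate $\|f\|_h:=\|f\|_{h,\infty}$. The substitution $t=e^{-s}$ shows that the norm of $X_{\alpha,\beta}$ in $L_p[0,1]$ is $\|Y_\beta\|_{H+1/p,p}$. Thus the two theorems say that
\begin{equation}\label{eqn:goal}
-\log\pr{\|Y_\beta\|_{h,p}\le\eps}\sim\frac{L^3}{3\pi^2h}\qquad\text{for all } h>0,\ 1\le p\le\infty.
\end{equation}

\subsection{The expansion}\label{sec:method}
Divide the formula $\cosh x\cosh y=\cosh(x-y)+\sinh x\sinh y$ by $\cosh x\cosh y\cosh(x-y)$, and put $x=(s-a)/2$, $y=(r-a)/2$. This gives
\begin{equation}\label{eqn:one}
k(s-r)=k(s-a)\,k(r-a)+\tanh\frac{s-a}2\,\tanh\frac{r-a}2\;k(s-r).
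\end{equation}
In probabilistic terms, what remains of $Y_0$ after observing $Y_0(a)$ is a copy of $Y_0$ multiplied by a hyperbolic tangent. The step can therefore be repeated. For any real numbers $a_0,a_1,\ldots$, called \emph{nodes} and not necessarily distinct, set
$$
T_n(s):=\prod_{0\le j<n}\tanh\frac{s-a_j}2,\qquad \varphi_n(s):=T_n(s)\,k(s-a_n),\qquad n\ge0,
$$
with $T_0=1$. Applying (\ref{eqn:one}) with $a=a_0,\ldots,a_{n-1}$ in turn, we obtain
\begin{equation}\label{eqn:exp}
k(s-r)=\sum_{j<n}\varphi_j(s)\varphi_j(r)+T_n(s)T_n(r)\,k(s-r).
\end{equation}
This identity is classical. In the variable $t=e^{-s}$, the $T_n$ are Blaschke products for the right half-plane, and the $\varphi_n(s)/\sqrt t$ are, up to normalization, the Takenaka--Malmquist functions \cite{takenaka}.

\subsection{A lemma on products of hyperbolic tangents}\label{sec:lemma}
Both bounds for the probability will be expressed through the numbers
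$$
\sigma_n:=\|T_n\|_h=\max_{s\ge0}e^{-hs}|T_n(s)|\in(0,1].
$$

\begin{lem}\label{lem}
Let $h>0$ and $c:=\pi\sqrt h$.
\begin{itemize}
\item[(a)] For every sequence of nodes, $\sigma_n\ge e^{-c\sqrt n}$ for all $n\ge0$.
\item[(b)] For some sequence of nodes, $-\log\sigma_n\sim c\sqrt n$.
\end{itemize}
\end{lem}

Estimates of this kind come from rational approximation. The integration that proves (a) is an idea of Newman \cite{newman}. Nodes that attain the rate in (b), chosen anew for each $n$, are due to Ganelius \cite{ganelius}; see also \cite[Section~2]{tos}. We need one sequence that works for all $n$, and we build it from equally spaced grids.

\section{Proofs of the theorems}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem}}
The function $g(s):=-\log|\tanh(s/2)|$ is positive, even, and decreasing in $|s|$, with $g(0)=\infty$. Termwise integration of $g(s)=2\sum_{j\text{ odd}}e^{-j|s|}/j$ gives $\int_\R g=4\sum_{j\text{ odd}}j^{-2}=\pi^2/2$. By definition,
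\begin{equation}\label{eqn:lambda}
\lambda_n:=-\log\sigma_n=\min_{s\ge0}\Big(hs+\sum_{j<n}g(s-a_j)\Big).
\end{equation}

\begin{proof}[ of (a)]
Integrating $\lambda_n-hs\le\sum_{j<n}g(s-a_j)$ over $0\le s\le\lambda_n/h$ gives $\lambda_n^2/(2h)\le n\pi^2/2$, that is, $\lambda_n\le c\sqrt n$.
\end{proof}

\begin{proof}[ of (b)]
Put $w_m:=2\sum_{j=1}^{m^2}g(j/m)$ and $W_m:=w_1+\cdots+w_m$. Since $2\int_{1/m}^mg\le w_m/m\le2\int_0^\infty g$, we have $w_m\sim\pi^2m/2$ and $W_m\sim\pi^2m^2/4$.

List the nodes in consecutive blocks, where block $m\ge1$ consists of all multiples of $1/m$ in $[-m,\,W_m/h+m]$. The number of nodes in the first $m$ blocks is
$$
N_m=\sum_{i=1}^m\Big(\frac{iW_i}h+O(i^2)\Big)\sim\frac{\pi^2m^4}{16h},\qquad\text{so that}\qquad W_m\sim c\sqrt{N_m}.
$$

We show by induction that $\lambda_{N_m}\ge W_m$. For $m=0$ both sides vanish. Let $m\ge1$, and consider the bracket in (\ref{eqn:lambda}) for $n=N_m$. If $s>W_m/h$, the term $hs$ alone exceeds $W_m$. If $0\le s\le W_m/h$, then for each $j=1,\ldots,m^2$, block $m$ has a node in $[s-\frac jm,s-\frac{j-1}m)$ and a node in $[s+\frac{j-1}m,s+\frac jm)$. Each of the two contributes at least $g(j/m)$, so block $m$ contributes at least $w_m$. The term $hs$ and the earlier blocks together contribute at least $W_{m-1}$, which completes the induction.

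As $\lambda_n$ is nondecreasing and $N_{m+1}\sim N_m$, it follows that $\lambda_n\gtrsim c\sqrt n$. The reverse inequality is (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}
We prove (\ref{eqn:goal}) for $p=\infty$. Fix $h>0$ and let $c=\pi\sqrt h$. For every $b>0$, comparison with $\int_0^\infty(L-b\sqrt x)_+\dd x=L^3/(3b^2)$ shows that
\begin{equation}\label{eqn:sum}
\frac{L^3}{3b^2}\le\sum_{n\ge0}(L-b\sqrt n)_+\le\frac{L^3}{3b^2}+L.
\end{equation}

{\it Step 1: Upper bound for the probability, $\beta=0$.} As in \cite{GLW}, we bound the density of finitely many values of the process. We select the points greedily, in the manner of Leja \cite{leja}: given $a_0,\ldots,a_{i-1}$, let $a_i\ge0$ be a point with $e^{-ha_i}|T_i(a_i)|=\sigma_i$.

Note that $T_j(a_i)=0$ for $j>i$. Hence, by (\ref{eqn:exp}), the vector $(e^{-ha_i}Y_0(a_i))_{i<n}$ has covariance matrix $AA^\top$, where $A=(e^{-ha_i}\varphi_j(a_i))_{i,j<n}$ is triangular with diagonal entries $\pm\sigma_i$. Its density is therefore at most $\prod_{i<n}(\sqrt{2\pi}\,\sigma_i)^{-1}$. Take $n=\lceil L^2/c^2\rceil$. Since $2<\sqrt{2\pi}$, Lemma~\ref{lem}(a) and (\ref{eqn:sum}) give
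\begin{equation}\label{eqn:upper}
\pr{\max_{i<n}e^{-ha_i}|Y_0(a_i)|\le\eps}\le\prod_{i<n}\frac\eps{\sigma_i}\le\prod_{i<n}e^{-(L-c\sqrt i)}\le e^{-L^3/(3c^2)}.
\end{equation}
In particular, $-\log\pr{\|Y_0\|_h\le\eps}\ge L^3/(3\pi^2h)$.

\medskip
{\it Step 2: Lower bound for the probability, $\beta=0$.} Now take the nodes from Lemma~\ref{lem}(b) and fix $0<b<c$. Then $M:=\sum_{n\ge0}\sigma_ne^{b\sqrt n}$ is finite. Let $\xi_0,\xi_1,\ldots$ be independent standard normal variables. Since $\|\varphi_n\|_h\le\sigma_n$, the series $\sum_n\xi_n\varphi_n$ converges almost surely in $\|\cdot\|_h$. Its sum has the law of $(Y_0(s))_{s\ge0}$ by (\ref{eqn:exp}), because $|T_n(s)|\le e^{hs}\sigma_n\to0$. If $|\xi_n|\le\eps e^{b\sqrt n}$ for all $n$, the sum has norm at most $M\eps$. Thus
$$
\pr{\|Y_0\|_h\le M\eps}\ge\prod_{n\ge0}\pr{|\xi_n|\le e^{-(L-b\sqrt n)}}.
$$
We have $\pr{|\xi_0|\le x}\ge x/2$ for $0<x\le1$ by concavity, and $\pr{|\xi_0|>x}\le e^{-x^2/2}\le2/(2+x)$ for $x\ge1$. In both cases $\pr{|\xi_0|\le x}\ge x/(2+x)$, whence
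$$
-\log\pr{|\xi_0|\le e^{-y}}\le\log(1+2e^y)\le y_++2\min(1,e^y),\qquad y\in\R.
$$
Put $y=L-b\sqrt n$ and sum over $n$. The minima add up to $O(L^2)$, since $y\le-b\sqrt n/2$ for $n\ge4L^2/b^2$. So, by (\ref{eqn:sum}),
$$
-\log\pr{\|Y_0\|_h\le M\eps}\le\frac{L^3}{3b^2}+O(L^2).
$$
Replacing $\eps$ by $\eps/M$ does not change the leading term, and $b<c$ was arbitrary. Together with Step~1, this proves (\ref{eqn:goal}) for $\beta=0$, $p=\infty$.

\medskip
{\it Step 3: General $\beta$.} Let $\nu:=2\beta+1$. The substitution $v=e^s$ turns the spectral density of $Y_\beta$ into a beta integral:
$$
f_\beta(x):=\frac1{2\pi}\int_\R e^{ixs}k(s)^\nu\dd s=\frac{2^\nu}{2\pi}\int_0^\infty\frac{v^{\nu/2+ix-1}}{(1+v)^\nu}\dd v=\frac{2^\nu\,|\Gamma(\nu/2+ix)|^2}{2\pi\,\Gamma(\nu)}.
$$
This function is positive and continuous. By Stirling's formula, $\log f_\beta(x)\sim-\pi|x|$ as $|x|\to\infty$, whatever the value of $\beta$. Hence for every $\theta>1$ there is a constant $C>0$ with
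$$
C^{-2}\,\theta f_0(\theta x)\le f_\beta(x)\le C^2\,\theta^{-1}f_0(x/\theta),\qquad x\in\R.
$$
These three functions are the spectral densities of $C^{-1}Y_0(\cdot/\theta)$, $Y_\beta$, and $CY_0(\theta\,\cdot)$. Their successive differences are nonnegative and decay exponentially. So each of the last two processes is obtained, in law, from the preceding one by adding an independent continuous centered Gaussian process.

Anderson's inequality \cite{anderson} (see also \cite{LS}) states that $\pr{U+V\in K}\le\pr{U\in K}$ for independent continuous centered Gaussian processes $U,V$ and every closed symmetric convex set $K\subset C[0,\infty)$. We apply it to the balls of $\|\cdot\|_{h,p}$. Since $\|f(\theta\,\cdot)\|_{h,p}=\theta^{-1/p}\|f\|_{h/\theta,p}$, and likewise for $1/\theta$, we get for all $1\le p\le\infty$
\begin{equation}\label{eqn:compare}
\pr{\|Y_0\|_{h/\theta,p}\le\eps/C}\le\pr{\|Y_\beta\|_{h,p}\le\eps}\le\pr{\|Y_0\|_{\theta h,p}\le C\eps}.
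\end{equation}
For $p=\infty$, Steps 1 and 2 now give
$$
\frac{L^3}{3\pi^2\theta h}\lesssim-\log\pr{\|Y_\beta\|_h\le\eps}\lesssim\frac{\theta L^3}{3\pi^2h},
$$
and we let $\theta\downarrow1$. \hspace*{\fill}$\square$

\subsection{Proof of Theorem~\ref{thm:lp}}
By (\ref{eqn:compare}), it suffices to prove (\ref{eqn:goal}) for $\beta=0$. For one direction we change the weight, as in \cite{AGKLS}. If $0<\delta<h$, then $\|Y_0\|_{h,p}\le(p\delta)^{-1/p}\|Y_0\|_{h-\delta}$. The case $p=\infty$ and $\delta\downarrow0$ give ``$\lesssim$'' in (\ref{eqn:goal}).

For the other direction, take $n$ and the nodes from Step~1, and set $D(v):=\max_{i<n}e^{-ha_i}|Y_0(a_i+v)|$. Bounding the maximum of the $p$-th powers by their sum, we find
$$
\int_0^1D(v)^p\dd v\le ne^{hp}\,\|Y_0\|_{h,p}^p.
$$
So if $\|Y_0\|_{h,p}\le\eps':=e^{-h}(2n)^{-1/p}\eps$, the set $\{v\in[0,1]:D(v)\le\eps\}$ has measure at least $1/2$. By Fubini's theorem, stationarity, and (\ref{eqn:upper}),
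$$
\pr{\|Y_0\|_{h,p}\le\eps'}\le2\int_0^1\pr{D(v)\le\eps}\dd v\le2e^{-L^3/(3\pi^2h)}.
$$
As $n=O(L^2)$, for each $\delta>0$ we have $\eps'\ge\eps^{1+\delta}$ once $\eps$ is small. This gives ``$\gtrsim$''. \hspace*{\fill}$\square$

\section{Relation to entropy numbers and to the truncated process}\label{sec:further}
The entropy estimates from which \cite{AGKLS} starts can now be deduced from the probabilities. Let $(uf)(t):=t^\alpha\int_0^\infty x^\beta e^{-xt}f(x)\dd x$. The entropy number $e_n(u)$ of $u:L_2[0,\infty)\to E$ is the infimum of all $\eps$ such that $2^{n-1}$ balls of radius $\eps$ in $E$ cover the image of the unit ball. The next statement contains Theorems~3 and~4 of \cite{AGKLS}.

\begin{cor}
Let $\beta>-1/2$, and let either $E=L_2[0,1]$ and $h=\alpha-\beta>0$, or $E=C[0,1]$ and $h=\alpha-\beta-1/2>0$. Then $-\log e_n(u)\sim(3\pi^2h\log2)^{1/3}\,n^{1/3}$.
\end{cor}

\begin{proof}
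The image of the unit ball under $u$ is a constant multiple of the unit ball of the reproducing kernel Hilbert space of $X_{\alpha,\beta}$. Let $N(\eps)$ be the covering number of the latter in $E$, let $\psi(\eps):=-\log\pr{\|X_{\alpha,\beta}\|_E\le\eps}$, and let $\Phi$ be the standard normal distribution function. Kuelbs and Li \cite{kl} showed that, for all $r>0$,
\begin{align*}
\log N(2\eps/r)&\le\psi(\eps)+r^2/2,\\
\log N(\eps/r)&\ge\psi(2\eps)+\log\Phi\big(r+\Phi^{-1}(e^{-\psi(\eps)})\big).
\end{align*}
Take $r=2$ in the first line. In the second take $r=\sqrt{2\psi(\eps)}=O(L^{3/2})$, for which the last term is at least $-\log2$. Theorems~\ref{thm:lp} and~\ref{thm:sup} then give $\log N(\eps)\sim L^3/(3\pi^2h)$, and the claim follows by inversion.
\end{proof}

The applications to function classes in \cite{GLW,AGKLS} go through the truncated process
$$
S(t):=t^{2\beta+1-\alpha}\int_0^1x^\beta e^{-xt}\dd B(x),\qquad t\ge1.
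$$
The time inversion and splitting used for \cite[Theorem~6]{AGKLS} can be arranged so as to preserve the constant.

\begin{cor}\label{cor:S}
If $\alpha>\beta+1/2>0$, then $-\log\pr{\sup_{t\ge1}|S(t)|\le\eps}\sim L^3/(3\pi^2H)$.
\end{cor}

\begin{proof}
Define $U$ like $S$, with the integral taken over $(1,\infty)$. Then $S$ and $U$ are independent, and by comparing covariances, $S+U$ has the law of $\rho X_{\alpha,\beta}(1/\cdot)$ for a constant $\rho>0$. The process $U$ is smooth, and $\E U(t)^2+\E U'(t)^2=O(e^{-t})$. For $\tau:=4L$ we therefore have
$$
\E\sup_{t\ge\tau}|U(t)|\le\E|U(\tau)|+\int_\tau^\infty\E|U'(t)|\dd t=O(\eps^2),
$$
so that $\pr{\sup_{t\ge\tau}|U(t)|\le\eps}\ge1/2$ for small $\eps$. Put $Z:=\rho\sup_{[0,1]}|X_{\alpha,\beta}|$. Anderson's inequality, independence, and self-similarity give, in this order,
\begin{align*}
\pr{Z\le\eps}&\le\pr{\sup_{t\ge1}|S(t)|\le\eps}\\
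&\le2\,\pr{\sup_{t\ge\tau}|S(t)+U(t)|\le2\eps}=2\,\pr{Z\le2\tau^H\eps}.
\end{align*}
It remains to apply Theorem~\ref{thm:sup} at both ends.
\end{proof}

For $\alpha=1$, $\beta=0$, the process $S(t)=\int_0^1e^{-xt}\dd B(x)$ is defined for all $t\ge0$. Since $e^{1-x}\ge1$ on $[0,1]$, the process $eS(\cdot+1)$ has the law of $S$ plus an independent centered Gaussian process. Anderson's inequality yields
$$
\pr{\sup_{t\ge1}|S(t)|\le\eps/e}\le\pr{\sup_{t\ge0}|S(t)|\le\eps}\le\pr{\sup_{t\ge1}|S(t)|\le\eps}.
$$
Thus Corollary~\ref{cor:S} also recovers the asymptotics $\frac2{3\pi^2}|\log\eps|^3$ of \cite[Theorem~1.2]{LeS}, though not the error term obtained in that paper.

\end{document}
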